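\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{criterion}{Criterion}
\def\ep{\epsilon}
\def\pd{\partial}
\def\M{\mathcal M}
\def\N{\mathcal N}
\def\bL{\mathbf L}
\def\bB{\mathbf B}
\def\bE{\boldsymbol{\mathcal E}}
\def\intR{\int_{-\infty}^{+\infty}}
\DeclareMathOperator{\sech}{sech}

\title{\bf Chaos and Diffusion around Black Holes in General Stationary
Electromagnetic Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We consider a weakly charged particle near a Schwarzschild black hole
in an arbitrary stationary vacuum Maxwell field, regular at the horizon. At every
energy of the homoclinic range, the motion is analytically integrable if and only
if the field is a monopole. The topological entropy is positive for all other
axisymmetric fields and for an open and dense set of general fields. In
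non-parallel uniform electric and magnetic fields, however weak, the orbital plane
can approach any prescribed sequence of orientations. The proofs rest on the
positivity of the Melnikov integrals of all multipoles.
\end{abstract}

\section{Introduction}

Free fall in the Schwarzschild metric is integrable, but it contains orbits which
unwind from an unstable circle, reach an apocentre and wind back onto the circle.
The Poincar\'e--Melnikov method has been used to test these homoclinic orbits
against several gravitational perturbations: a distant body \cite{Moeckel},
gravitational waves \cite{Bombelli,Letelier}, rings and discs \cite{Polcar}.
Xue \cite{Xue} showed that stationary perturbations of the metric which satisfy
certain nondegeneracy conditions produce Arnold diffusion, that is, a drift of the
angular momentum by an amount independent of their size. He checked these
conditions on an example. By an algebraic method, Ramond \cite{Ramond} has excluded
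polynomial deformations of the Carter constant for generic tidally deformed bodies
in the Kerr metric.

For charged particles most of the evidence for chaos is numerical and concerns
uniform magnetic fields (see e.g.\ \cite{Karas,Li,Panis,Cao}). The closest
analytical work is that of Santoprete and Cicogna \cite{SC} (see also \cite{CS}).
They wrote down Melnikov functions for a uniform electric field and for a uniform
magnetic field, and saw that the effect is of first order in the former case and of
second order in the latter. Their conclusion requires two integrals to be different
from zero. They assume this, with numerical support, and allow for exceptional
values of the parameters. Each of their fields has an axis of symmetry.

Here we treat every stationary field produced by sources lying outside the orbits,
and we make no assumption on the Melnikov integrals. We set $G=c=M=1$ and denote by
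$\ep$ the charge-to-mass ratio of the particle. A test field $F$ is
\emph{admissible} if it is stationary, if it solves the vacuum Maxwell equations in
a shell $2<r<r_0$ with $r_0>6$, and if its radial electric and magnetic components
stay bounded as $r\to2$. It is a \emph{monopole} if it is spherically symmetric; in
that case the motion is integrable.

Homoclinic orbits exist for specific energies $\sqrt{8/9}<E<1$, and their apocentre
$r_a$ grows from $6$ to $\infty$ with $E$. We fix any $E$ with $r_a<r_0$ and a thin
compact neighbourhood $\N$ of these orbits in the mass shell. We write $n$ for the
direction of the orbital angular momentum.

\begin{theorem}
Let $F$ be admissible and not a monopole. The following statements hold for all
sufficiently small $\ep\ne0$.
\begin{enumerate}
\item[(a)] The stable and unstable manifolds of the set of perturbed circular orbits
cross, and the motion is not Liouville integrable in $\N$ by real analytic functions.
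\item[(b)] The orbits which stay in $\N$ have positive topological entropy if $F$ is
axisymmetric, or if $F$ satisfies condition {\rm(G)} of Section 5. This condition is
open, and every admissible field satisfies it after the addition of almost any
uniform field. Every nonzero uniform field $(\bE,\bB)$ is covered by one of the two
cases.
\item[(c)] Let $F$ be uniform with $\bE\times\bB\neq0$, let $\delta>0$, and let $\ep$
be small depending also on $\delta$. For every sequence of unit vectors
$m_1,m_2,\dots$ there are an orbit which stays in $\N$ in the future and proper times
$\tau_k\to\infty$ such that $|n(\tau_k)-m_k|<\delta$ for all $k$.
\end{enumerate}
\end{theorem}

Without an axis of symmetry the system has three degrees of freedom. The circular
orbits then give way to a three-dimensional invariant manifold with unknown inner
dynamics, and a simple zero of the Melnikov function no longer yields a horseshoe by
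the Smale--Birkhoff theorem. We therefore use criteria which need only recurrence
and averaging on this manifold.

Section 2 presents the equations of motion. Section 3 adapts the Melnikov method and
proves one criterion for each part of the theorem. Section 4 describes the
admissible fields and proves that their Melnikov integrals are positive. In Section
5 we verify the criteria.

\section{Equations of Motion}

The metric is $-f\,dt^2+f^{-1}dr^2+r^2|de_1|^2$, with $f=1-2/r$ and $e_1\in S^2$.
An admissible field is real analytic, since its stationary equations are elliptic.
It can be written as
\begin{equation}
F=q_m\,\omega_{S^2}+dA,\qquad A=-\Phi\,dt+\mathbf A ,
\end{equation}
where $\omega_{S^2}$ is the area form and the potentials do not depend on $t$. Let a
dot denote the derivative with respect to proper time. The energy
$E=f\dot t+\ep\Phi$ is conserved. Put $\bL=r^2e_1\times\dot e_1=Ln$, with $|n|=1$.
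At fixed $E$ the motion is generated by
\begin{equation}\label{H}
H=\frac12\Big(-\frac{(E-\ep\Phi)^2}{f}+fp_r^2+\frac{L^2}{r^2}\Big),
\end{equation}
with the canonical symplectic form twisted by $\ep$ times the spatial part of $F$.
The mass shell is $H=-1/2$.

We take as time the angle $s$ swept by $e_1$, so that $ds=L\,d\tau/r^2$. A prime
denotes $d/ds$, and $\phi_s$ denotes the flow. Coordinates on the mass shell are
$u=1/r$, $w=u'$ and the frame $R=(e_1,e_2,n)\in SO(3)$. Indeed (\ref{H}) gives
$L^2=[(E-\ep\Phi)^2-f]/(w^2+fu^2)$. The equations of motion become
\begin{equation}\label{eom}
u'=w,\qquad w'=-u+3u^2+L^{-2}+O(\ep),\qquad R'=R\,\Omega+O(\ep),
\end{equation}
where $e^{s\Omega}$ is the rotation by $s$ about the third axis. For
$a\in\mathbb R^3$ let $\zeta_a=a\times e_1$ be the corresponding Killing field. Along
a world line $\gamma$ the Lorentz force gives
\begin{equation}\label{torque}
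a\cdot\bL'=\ep\,F(\zeta_a,\gamma').
\end{equation}
For a monopole, $L$ and $\bL-\ep q_me_1$ are conserved, and the system is integrable.

For $\ep=0$, system (\ref{eom}) is the product of a planar system, with first
integral $L$, and the rotation $R\mapsto Re^{s\Omega}$. Define $\beta\in(0,1/2)$ by
$E^2=2(2-\beta)^2/[9(1-\beta)]$, and put
\[
r_c=\frac6{1+\beta},\qquad L_c^2=\frac{12}{1-\beta^2},\qquad
\lambda=\sqrt\beta,\qquad \sigma=\frac{\beta r_c}2<1 .
\]
On the level $L=L_c$ the variable $v=u-1/r_c$ satisfies $v''=\beta v+3v^2$. So there
is a saddle with exponents $\pm\lambda$, and a homoclinic loop \cite{Bombelli}
\begin{equation}\label{loop}
r(s)=\frac{r_c}{1-\sigma\sech^2(\lambda s/2)},\qquad r_a=r(0)=\frac6{1-2\beta}.
\end{equation}
Let $\gamma_R$ be the homoclinic world line with frame $Re^{s\Omega}$, and let
$\gamma_R^c$ be the circular one with the same frame. On both,
$t'=Er^2/(fL_c)$.

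We take $\N$ to be the product of $SO(3)$ with a thin compact semialgebraic
neighbourhood of the closed loop. Let $\Sigma\subset\N$ be the section $w=0$ near the
apocentre; $(R,L)$ are coordinates on it. By \emph{Liouville integrability} we mean
the existence of two functions $f_1,f_2$, real analytic near $\N$ in phase space,
which commute with $H$ and with each other and whose restrictions to the mass shell
are independent on a dense subset of $\N$.

\section{The Melnikov Method}

For $\ep=0$ the circular orbits fill a normally hyperbolic copy of $SO(3)$, on which
the flow is an isometry. We recall what the persistence theory gives in this
situation \cite{Fenichel,Jones}. For small $\ep$ there is a nearby invariant
manifold $\Lambda\cong SO(3)$, which is the largest invariant set in a fixed
neighbourhood. Its stable and unstable manifolds $W^s$, $W^u$ are foliated by
one-dimensional fibres. The fibre of $z\in\Lambda$ consists of the points whose orbits
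approach that of $z$ exponentially, and the rate is uniform in $\ep$. All these
objects are $C^k$ jointly with $\ep$, for any prescribed $k$. In a box
$|\xi|,|\eta|\le\rho$, $z\in\Lambda$, there are coordinates in which
\begin{equation}\label{nf}
\xi'=\lambda_u\xi,\qquad \eta'=-\lambda_s\eta,\qquad z'=V(z)+\xi\eta\,h(\xi,\eta,z).
\end{equation}
Here $\lambda_u,\lambda_s$ are functions close to $\lambda$, and $V$ is the vector
field on $\Lambda$. We let the loop leave the box through $\xi=\rho$.

The restriction $\omega_\Lambda$ of the symplectic form to $\Lambda$ has rank two,
since this is so for $\ep=0$, and $V$ spans its kernel. The volume form $\mu$ defined
by $\iota_V\mu=\omega_\Lambda$ is therefore invariant. By Poincar\'e's theorem,
\emph{recurrent points are dense in $\Lambda$}.

At their first intersection with $\Sigma$, the manifolds $W^u$ and $W^s$ are graphs
$L=L^u(R)$ and $L=L^s(R)$. Call $p^u(R)$, $p^s(R)$ the corresponding points, and
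$z_-(R)$, $z_+(R)$ the base points of their fibres. The maps $z_\pm$ are
diffeomorphisms, $O(\ep)$-close to the identity. We define the splitting function $d$
on $\Lambda$, and the scattering map $S$ \cite{DLS} on its zeros, by
\[
d(z_-(R))=D(R)=L^u(R)-L^s(R),\qquad S(z_-(R))=z_+(R)\quad\text{if }D(R)=0 .
\]
A zero of $d$ is \emph{simple} if the derivative of $d$ along $V$ does not vanish
there.

These objects are controlled by the Melnikov potential and by the averaged potential:
\begin{equation}\label{MK}
\M(R)=\intR\big[A(\gamma_R')-A({\gamma_R^c}')\big]\,ds,\qquad
K(n)=\frac1{2\pi}\int_0^{2\pi}A({\gamma_R^c}')\,ds .
\end{equation}
The frames with a given $n$ form a circle $Re^{\psi\Omega}$, and $\pd_\psi$ denotes
the derivative along it. A nondegenerate critical point of $\M$ on such a circle
continues to nearby $n$. Its critical value $\M_*(n)$ will be called a \emph{branch}.
For a function $h$ on $S^2$ we put $X_h=L_c^{-1}\,n\times\nabla h$.

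\begin{lemma}\label{mel}
{\rm(i)} $d=\ep\,\pd_\psi\M+O(\ep^2)$ in the $C^1$ norm.

{\rm(ii)} On $\Lambda$, for times $O(1/|\ep|)$, the vector $n$ stays within $O(\ep)$
of a solution of $n'=\ep X_K(n)$.

{\rm(iii)} Near the critical points of a branch $\M_*$, the function $d$ has simple
zeros, and at these zeros $n(Sz)=n(z)+\ep X_{\M_*}(n(z))+O(\ep^2)$.
\end{lemma}

\begin{proof}
Put $g_a=F(\zeta_a,\gamma')$, which is a smooth function on $\N$. Integrating
(\ref{torque}) along pairs of asymptotic orbits, we get
\begin{multline}\label{ident}
a\cdot[\bL(p^u)-\bL(p^s)]+a\cdot[\bL(z_+)-\bL(z_-)]\\
=\ep\int_{-\infty}^0[g_a(\phi_sp^u)-g_a(\phi_sz_-)]\,ds
+\ep\int_0^{\infty}[g_a(\phi_sp^s)-g_a(\phi_sz_+)]\,ds .
\end{multline}
By dominated convergence, the integrals tend to their values on $\gamma_R$ and
$\gamma^c_R$ as $\ep\to0$. Cartan's formula gives
\[
g_a=(\mathcal L_{\zeta_a}A)(\gamma')-\big(A(\zeta_a)\big)'+q_m(a\cdot e_1)' .
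\]
The total derivatives cancel between the two world lines. So the sum of the integrals
tends to $\pd_a\M(R)$, the derivative of $\M$ under rotation of the frame about $a$.
The left side of (\ref{ident}) is $C^k$ in $(R,\ep)$, and hence equals
$\ep\,\pd_a\M+O(\ep^2)$ in $C^1$.

The first bracket in (\ref{ident}) is $Dn$. On $\Lambda$ we have $L=L_c+O(\ep)$ in
$C^1$, and $z_\pm$ are $O(\ep)$ apart. So the second bracket is
$L_c[n(z_+)-n(z_-)]+O(\ep^2)$, which is orthogonal to $n$ up to $O(\ep^2)$. Taking
$a=n$ gives (i). The simple zeros in (iii) follow from (i) by the implicit function
theorem. At the critical points of a branch,
$\pd_a\M=\pd_a\M_*=a\cdot(n\times\nabla\M_*)$, and this gives the formula in (iii).

Finally, the mean of $g_a$ over a circular orbit is $a\cdot(n\times\nabla K)$. So (ii)
is the averaging theorem for one fast angle.
\end{proof}

We also need a uniform inclination lemma, of the kind proved in
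\cite{Cresson,Sabbagh}. The \emph{slope} of a tangent vector in the box is
$\kappa=(|\delta\eta|+|\delta z|)/|\delta\xi|$. A \emph{$\delta$-arc at $z$} is a
$C^1$ graph over $-\rho\le\xi\le\rho$ which meets the stable fibre of $z$ and has
$|\eta|\le\delta$ and $\kappa\le\delta$. As $\delta\to0$, such arcs converge in $C^1$
to the local unstable fibre of $z$.

\begin{lemma}\label{incl}
Let a $C^1$ arc cross $W^s$ transversally at a point $p$ of the stable fibre of $z$,
and let $\delta>0$. For all large $s$, the map $\phi_s$ takes a subarc around $p$ onto
a $\delta$-arc at $\phi_sz$. This subarc shrinks to $p$ as $s\to\infty$. Its orbits
follow that of $p$ into the box and stay there until time $s$. The threshold for $s$
can be taken the same for all arcs $C^1$-close to the given one.
\end{lemma}

\begin{proof}
The field $V$ is $O(\ep)$-close in $C^1$ to a Killing field. For small $\rho$ and
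$\ep$, the variational equations of (\ref{nf}) therefore give
\[
\kappa'\le-\tfrac12\lambda\kappa+C|\eta|+C|\xi|\kappa^2 ,
\]
while $|\eta|$ decays exponentially. On $\xi=0$ it follows that $\kappa\to0$. Hence,
after a fixed time, the image of the arc contains a graph of slope at most $1$ over
some interval $|\xi|\le c$. The same holds for nearby arcs.

If $C\rho<\lambda/4$, the bound $\kappa\le1$ persists in the box, and then
$\kappa'\le-\lambda\kappa/4+C|\eta|$. So $\kappa$ and $\eta$ tend to zero uniformly.
Meanwhile $|\xi|$ grows exponentially, and the part of the graph which remains in the
box eventually covers $[-\rho,\rho]$.
\end{proof}

The function $d$ describes how the unstable fibres meet $W^s$. For large $s$, the
unstable fibre of $\phi_sz$ meets $\Sigma$ at a point whose image under $\phi_{-s}$
lies on the local unstable fibre of $z$, with $0<\xi<\rho$. At that point of $\Sigma$
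we have $L-L^s(R)=d(\phi_sz)$. This has two consequences.
\begin{itemize}
\item[(T)] A simple zero of $d(\phi_sz)$ at a large $s$ gives a transversal
intersection of the local unstable fibre of $z$ with $W^s$, at a point with $\xi>0$.
\item[(C)] If $d(\phi_sz)$ has opposite signs at two large times, then every arc close
enough to that fibre meets $W^s$ at a point with $\xi\ge c>0$, by the intermediate
value theorem.
\end{itemize}
In both cases the orbit of the intersection point passes through $\Sigma$, returns to
the box, and stays in the interior of $\N$.

The first criterion uses the classical idea that separatrices which accumulate on
themselves obstruct analytic integrals \cite{Moser}. As in \cite{Taimanov}, we rely on
finiteness properties of analytic sets; the facts on subanalytic sets used below are
in \cite{BM}.

\begin{criterion}\label{c1}
If $d$ takes both signs along some orbit in $\Lambda$, the motion is not Liouville
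integrable.
\end{criterion}

\begin{proof}
Suppose that $\mathbf f=(f_1,f_2)$ is a pair of integrals as in Section 2. Their
Hamiltonian flows commute with that of $H$. For short times they carry $\Lambda$ to a
nearby invariant set in the mass shell, and hence into $\Lambda$. So the Hamiltonian
vector fields of $H,f_1,f_2$ are tangent to $\Lambda$. They span an isotropic
subspace, and the three-dimensional tangent spaces of $\Lambda$ are not isotropic.
Thus every point of $\Lambda$ is a critical point of $\mathbf f$ on the mass shell.

Let $\Delta$ be the set of critical values of $\mathbf f$ on $\N$. It is compact and
subanalytic, and it has measure zero by Sard's theorem. An orbit which stays in $\N$
and tends to $\Lambda$ has $\mathbf f\in\Delta$. The compact subanalytic set
$Y=\Sigma\cap\mathbf f^{-1}(\Delta)$ has empty interior, because $\mathbf f|_\Sigma$
has rank two on a dense set. So $\dim Y\le3$. Consequently, for $R$ in an open dense
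subset of $SO(3)$, the segment $I_R\subset\Sigma$ on which the frame equals $R$ meets
$Y$ in finitely many points.

The points of $\Lambda$ whose orbits see both signs of $d$ form a nonempty open set.
Choose $R$ as above so that $z_+(R)$ lies in this set and is recurrent. Take $z$ far
back on the orbit of $z_+(R)$, so that (C) applies to $z$. By recurrence,
$\phi_{s_k}z_+(R)\to z$ for some $s_k\to\infty$.

The segment $I_R$ crosses $W^s$ transversally at $p^s(R)$. By Lemma \ref{incl}, the
images under $\phi_{s_k}$ of shrinking subarcs of $I_R$ converge to the local unstable
fibre of $z$. By (C), each of these subarcs, for large $k$, contains a point other
than $p^s(R)$ whose orbit stays in $\N$ and tends to $\Lambda$. Hence $I_R\cap Y$ is
infinite, a contradiction.
\end{proof}

The second criterion is related to Shilnikov's homoclinic tubes \cite{Shilnikov}, but
it allows the particle to wait near $\Lambda$ for a suitable orientation.

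\begin{criterion}\label{c2}
If every forward orbit in $\Lambda$ contains a simple zero of $d$, the orbits which
stay in $\N$ have positive topological entropy.
\end{criterion}

\begin{proof}
Every orbit has simple zeros at arbitrarily late times, so (T) applies to every
$z\in\Lambda$. Transversality is an open condition and $\Lambda$ is compact. Hence
there is $\delta>0$ such that every $\delta$-arc crosses $W^s$ transversally near one
of finitely many points given by (T). It also crosses $W^s$ at $\xi=0$.

By Lemma \ref{incl} there is $T$ such that every $\delta$-arc contains two subarcs
which $\phi_T$ maps onto $\delta$-arcs. The orbits of the first stay in the box for
$0\le s\le T$. Those of the second pass through $\Sigma$.

Now iterate, and intersect the nested subarcs. Every binary sequence is realized by a
forward orbit in $\N$ which, in the $k$-th interval of length $T$, stays in the box or
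visits $\Sigma$ according to the $k$-th symbol. The box and $\Sigma$ are a positive
distance apart, so the entropy is at least $(\log2)/T$.
\end{proof}

Positivity of the entropy is unaffected by the change from $s$ to proper time.

For the third criterion we combine the scattering map with recurrence. This mechanism
is due to Gidea, de la Llave and Seara \cite{GLS} and to Gelfreich and Turaev
\cite{GT}. A \emph{route} is a path on $S^2$ made of finitely many arcs of integral
curves of $\pm X_K$ and of fields $X_{\M_*}$, where $\M_*$ is any branch.

\begin{criterion}\label{c3}
Suppose that a route leads from any point of an open set $\mathcal O\subset S^2$ to any
other. Let $\delta>0$, and let $\ep>0$ be small enough. For every sequence $m_k$ in the
closure of $\mathcal O$ there are a forward orbit in $\N$ and times $s_k\to\infty$ with
$|n(s_k)-m_k|<\delta$.
\end{criterion}

\begin{proof}
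Choose finitely many closed discs in $\mathcal O$ such that each point of
$\overline{\mathcal O}$ is within $\delta$ of all the points of one of them.

\emph{Step 1.} Let $Z\subset\Lambda$ be invariant under the flow, and under $S$ at
simple zeros. We claim that, for small $\ep$, if $n(Z)$ meets one disc then it meets the
interior of every disc.

By Lemma \ref{mel}(ii), points of $Z$ follow arcs of $\pm X_K$ with error $o(1)$. To
follow an arc of $X_{\M_*}$, first flow for a bounded time to a zero of $d$ on that
branch. Then apply $S$, flow for a time $O(\ep)$ of either sign to the nearest such
zero, and repeat. By Lemma \ref{mel}(iii), each step adds $\ep X_{\M_*}+O(\ep^2)$ to
$n$, so we obtain a convergent Euler scheme. The sequence of fields and durations which
takes a point to the centre of a disc takes all nearby points to its interior. By
compactness, finitely many such sequences suffice, and the claim follows.

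\emph{Step 2.} For an open set $O$ in the mass shell, let $O_+$ be the set of points
reached from $O$ by orbit segments in the interior of $\N$. Let $A(O)\subset\Lambda$
consist of the points whose stable fibre meets $O_+$ inside the box. This set is open
and forward invariant. Recurrent points are dense in it, so its closure $Z$ is
invariant under the flow in both directions.

We show that $Z$ is also invariant under $S$. Let $y\in A(O)$ be recurrent, and let $z$
be a simple zero on its orbit. Take an arc in $O_+$ which crosses $W^s$ transversally on
the fibre of $y$. By Lemma \ref{incl}, pieces of its images accumulate in $C^1$ on the
local unstable fibre of $\phi_{-s}z$, for any fixed large $s$. By (T), they meet $W^s$
at points converging to a point of the stable fibre of $\phi_{-s}Sz$. Hence $Sz\in Z$.
Any simple zero in $Z$ is a limit of simple zeros on orbits of such points $y$. So $Z$
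is invariant under $S$.

\emph{Step 3.} Start with an open set $O_0$ for which $n(A(O_0))$ meets a disc. Suppose
that $O_{k-1}$ has the same property. By Steps 1 and 2, $A(O_{k-1})$ contains a
recurrent point $y$ with $n(y)$ in the interior of the disc assigned to $m_k$. Some
$p\in O_{k-1}$ reaches the stable fibre of $y$. By recurrence there is $s_k>s_{k-1}+1$
at which both $\phi_{s_k}p$ and its base point have $n$ in the interior of that disc.

Let $O_k$ be a ball about $p$, with closure in $O_{k-1}$. Take it so small that the
orbits from its closure stay in the interior of $\N$ until time $s_k$ and then have $n$
in the disc. Then $n(A(O_k))$ meets the disc, and the induction continues. Any point of
$\bigcap_k\overline{O_k}$ has the required orbit.
\end{proof}

\section{The Perturbations}

The stationary Maxwell fields on this background are known \cite{Bicak}. We recall the
form we need. The electric potential satisfies
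$\pd_r(r^2\pd_r\Phi)+f^{-1}\Delta_{S^2}\Phi=0$. For harmonics of degree $l\ge1$ the
radial solutions are $(r-2)P_l'(r-1)$ and $(r-2)Q_l'(r-1)$, where $P_l,Q_l$ are Legendre
functions. (On functions of $r$, a prime is the ordinary derivative.) The derivative of
the second solution diverges logarithmically at $r=2$, so admissibility excludes it. The
magnetic part follows by duality. Up to gauge, every admissible field is thus given by
$q_m$ and by
\begin{equation}\label{multi}
\Phi=\frac{q_e}r+\sum_{l\ge1}a_l(r)\,Y_l(e_1),\qquad
\mathbf A=\sum_{l\ge1}b_l(r)\,(\nabla Z_l\times e_1)\cdot de_1 ,
\end{equation}
\begin{equation}
a_l=(r-2)P_l'(r-1),\qquad b_l=r^2a_l' .
\end{equation}
Here $Y_l$ and $Z_l$ are real spherical harmonics of degree $l$. The series converge with
all derivatives on compact subsets of the shell.

The \emph{uniform} fields are the terms $Y_1=-\bE\cdot e_1$ and $Z_1=\frac12\bB\cdot e_1$.
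The second is Wald's solution \cite{Wald}. The first carries the factor $a_1=r-2$, which
is absent from the electric potential used in \cite{SC}.

Put $G_l=r^2a_l/f=r^3P_l'(r-1)$ and $e_1(s)=e_1\cos s+e_2\sin s$. Inserting
(\ref{multi}) in (\ref{MK}) gives, up to a constant,
\begin{multline}\label{Mexp}
\M(R)=\sum_{l\ge1}\intR\Big\{-\frac E{L_c}\big[G_l(r(s))-G_l(r_c)\big]\,Y_l(e_1(s))\\
+\big[b_l(r(s))-b_l(r_c)\big]\;n\cdot\nabla Z_l(e_1(s))\Big\}\,ds .
\end{multline}
Since $r(s)$ is even, the $m$-th harmonic in $\psi$ involves only the integrals
\[
\widehat G(m)=\intR\big[G(r(s))-G(r_c)\big]\cos ms\;ds
\]
for $G=G_l$ and $G=b_l$. Although they oscillate, these integrals never vanish.

\begin{lemma}\label{pos}
Let $G$ be a nonconstant polynomial with positive leading coefficient, all of whose zeros
are real and at most $2$. For all $0<\beta<1/2$ and $m>0$,
\begin{equation}
\widehat G(m)\ \ge\ \frac{2\pi m\,r_c^2\,G'(r_c)}{\sinh(\pi m/\sqrt\beta)}\ >\ 0 .
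\end{equation}
This applies to $G_l$ and $b_l$ for all $l\ge1$, and to all positive powers of $r$.
\end{lemma}

\begin{proof}
Since $r_c>2$, the polynomial $G$ has positive Taylor coefficients at $r_c$. Put
$\chi=\sech^2(\lambda s/2)$. By (\ref{loop}), $r(s)-r_c=r_c\sum_{k\ge1}\sigma^k\chi^k$.
Therefore
\[
G(r(s))-G(r_c)=\sum_{k\ge1}c_k\chi^k,\qquad c_k\ge0,\quad \sum_kc_k<\infty,\quad
c_1=\tfrac12\beta r_c^2G'(r_c).
\]
The Fourier transform of $\chi$ is $4\pi m/[\beta\sinh(\pi m/\sqrt\beta)]$, which is
positive on the whole real line. That of $\chi^k$ is a convolution of positive functions,
so it is positive too. Keeping only the term $k=1$ gives the bound.

The zeros of $P_l'$ lie in $(-1,1)$. So those of $G_l$ and $a_l$ lie in $[0,2]$, and by
Rolle's theorem so do those of $b_l$.
\end{proof}

\section{The Melnikov Conditions}

\paragraph{The splitting at first order.}
We claim that $\pd_\psi\M\equiv0$ only if $F$ is the sum of a monopole and a uniform
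magnetic field. The $l$-th term of (\ref{Mexp}) belongs to the representation of degree
$l$ for rotations of the frame, and these rotations commute with $\pd_\psi$. So, if
$\pd_\psi\M\equiv0$, each term is separately independent of $\psi$.

Under $s\mapsto s+\pi$, the function $Y_l(e_1(s))$ is multiplied by $(-1)^l$, whereas
$n\cdot\nabla Z_l(e_1(s))$ is multiplied by $(-1)^{l+1}$. The electric and magnetic parts
thus contribute different harmonics in $\psi$ and cannot cancel. By Lemma \ref{pos}, both
functions must be constant in $s$, for every frame.

It follows that $Y_l$ is constant on all great circles, so $Y_l=0$. Differentiating the
second function gives $\nabla^2Z_l(e_2,n)=0$ for all orthonormal tangent pairs $(e_2,n)$.
So the trace-free Hessian of $Z_l$ vanishes. By Bochner's formula, its squared $L^2$ norm
is $\frac12l(l+1)\,[l(l+1)-2]\int Z_l^2$. Hence $Z_l=0$ for $l\ge2$, which proves the
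claim.

For every other field, $\pd_\psi\M$ is not identically zero on some circle. It has mean
zero there, so it takes both signs. During one revolution an orbit in $\Lambda$ stays
within $O(\ep)$ of such a circle. By Lemma \ref{mel}(i), $d$ takes both signs along that
orbit.

\paragraph{The splitting at second order.}
There remains a uniform magnetic field of strength $B>0$, together with arbitrary charges
$q_e,q_m$. Use polar coordinates about $\bB$, and let $j$ be the conserved canonical
angular momentum about this axis. Put
\[
C=p_\theta^2+\frac{(j+\ep q_m\cos\theta)^2}{\sin^2\theta}
=\big|\bL+\tfrac12\ep r^2\,e_1\times(\bB\times e_1)\big|^2 .
\]
Then, exactly,
\begin{equation}\label{HB}
2H=-\frac{(E-\ep q_e/r)^2}f+fp_r^2+\frac C{r^2}-\ep Bj
+\ep^2\Big(\frac{B^2r^2}4\sin^2\theta-Bq_m\cos\theta\Big).
\end{equation}
Since $p_\theta=r^2\dot\theta$, Hamilton's equations give
\[
C'=\ep^2\Big[Bq_m\,r^2(\cos\theta)'+\frac{B^2}4\,r^4(\cos^2\theta)'\Big].
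\]
The argument which led to (\ref{ident}), applied to $C$, yields
\begin{equation}\label{second}
[C(p^u)-C(p^s)]+[C(z_+)-C(z_-)]=\ep^2\big(\pd_\psi\M_2(R)+o(1)\big)
\end{equation}
uniformly in $R$, where
\[
\M_2=\intR\Big[Bq_m(r^2-r_c^2)\cos\theta+\frac{B^2}4(r^4-r_c^4)\cos^2\theta\Big]\,ds
\]
is evaluated along $\gamma_R$.

The first bracket in (\ref{second}) is $(2L_c+O(\ep))D$. To estimate the second, solve
$H=-1/2$ for $C$ in (\ref{HB}). The leading term $r^2(E^2/f-1-fp_r^2)$ has a critical
point at $(r,p_r)=(r_c,0)$, and $\Lambda$ is $O(\ep)$-close to this point in $C^1$. Hence
$C=\text{const}+\ep r_c^2Bj+O(\ep^2)$ on $\Lambda$, in $C^1$. Conservation of $j$ gives
$j(z_+)-j(z_-)=j(p^s)-j(p^u)=O(D)$. So the second bracket is $O(\ep D)+O(\ep^3)$, and
\begin{equation}
D=\frac{\ep^2}{2L_c}\big(\pd_\psi\M_2+o(1)\big).
\end{equation}

Let $i$ be the angle between $n$ and $\bB$. With a suitable origin for $\psi$ we have
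$\cos\theta=\sin i\,\cos(s+\psi)$. The coefficient of $\cos2\psi$ in $\M_2$ is then
$\frac18B^2\sin^2\!i\;\widehat{r^4}(2)$. By Lemma \ref{pos} it is positive whenever
$\sin i\ne0$. So $d$ again takes both signs along an orbit.

The manifolds $W^u$ and $W^s$ therefore cross for every field which is not a monopole.
Criterion \ref{c1} now proves part (a) of the theorem.

\paragraph{Axisymmetric fields.}
The circle on which $\pd_\psi\M$, or $\pd_\psi\M_2$, takes both signs can be chosen with
$n$ off the axis, since this property is open. Fix the corresponding value of the
conserved momentum $j$, and take the quotient by rotations about the axis. Near the loop,
the reduced mass shell has coordinates $(u,w,\psi)$, where $\psi$ is the angle from the
ascending node to $e_1$ and $\psi'=1+O(\ep)$. In it, $\Lambda$ becomes a single hyperbolic
periodic orbit, along which $d$ takes both signs.

The return map to $\psi=0$ is thus an analytic planar map with a hyperbolic fixed point
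whose separatrices cross topologically. Burns and Weiss \cite{Burns} prove that a
diffeomorphism with such a homoclinic crossing has positive topological entropy, whatever
the order of contact. Their construction takes place near the crossing separatrices, so the
orbits it gives stay in $\N$. The reduced flow is a factor of the original one, which
therefore has positive entropy as well.

\paragraph{Fields without symmetry.}
Let $U\subset S^2$ be the open set of directions $n$ over which $\M$ has at least one
nondegenerate critical point in $\psi$. Our condition is
\[
\text{(G)}\qquad\text{no complete orbit of $X_K$ is contained in }S^2\setminus U .
\]
Under (G), the closed set $S^2\setminus U$ contains no half-orbit either, since it would
contain its limit set. By compactness, every orbit of $\pm X_K$ reaches a fixed compact
subset of $U$ within a fixed time. This shows that (G) is open in the $C^\infty$ topology
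of fields on the shell $r_c\le r\le r_a$. By Lemma \ref{mel}, it also shows that for small
$\ep$ every forward orbit in $\Lambda$ contains a simple zero of $d$. Criterion \ref{c2}
then gives positive entropy.

Now add a uniform field $(\bE,\bB)$ to an arbitrary admissible $F$. By (\ref{MK}) and
(\ref{Mexp}), the potentials change by
\begin{equation}\label{unif}
\M_{\rm un}=J_1\,\bE\cdot e_1+J_0\,\bB\cdot n,\qquad K_{\rm un}=\tfrac12r_c^2\,\bB\cdot n ,
\end{equation}
where $J_0=\frac12\widehat{r^2}(0)$ and, by Lemma \ref{pos},
\[
J_1=\frac E{L_c}\,\widehat{r^3}(1)\ \ge\ \frac{6\pi E\,r_c^4}{L_c\sinh(\pi/\sqrt\beta)}>0 .
\]
The map $(R,\bE)\mapsto(\pd_\psi\M,\pd_\psi^2\M)$ does not depend on $\bB$. It is a
submersion, since its variation in $\bE$ is $J_1(\delta\bE\cdot e_2,-\delta\bE\cdot e_1)$.
By Sard's theorem, for almost every $\bE$ its zeros form a compact curve
$\Gamma\subset SO(3)$, possibly empty or disconnected. Let $\nu:\Gamma\to S^2$ be the
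restriction of $n$. Every circle carries a critical point of $\M$, so
$S^2\setminus U\subset\nu(\Gamma)$. It remains to show that, for almost every $\bB$, the set
$\nu(\Gamma)$ contains no orbit of $X_K$.

A given $n$ is an equilibrium of $X_K$ only for $\bB$ on a line. As $n$ runs over
$\nu(\Gamma)$, these lines sweep out a null set. Next, at a point of $\Gamma$ where
$d\nu\ne0$, the equation $d(K\circ\nu)=0$ confines $\bB$ to a plane. By Fubini's theorem,
for almost every $\bB$ we have $d(K\circ\nu)\ne0$ at almost every point where $d\nu\ne0$. On
a level set of $K\circ\nu$ the derivative $d(K\circ\nu)$ vanishes almost everywhere, and
hence so does $d\nu$. The image of that level set has zero length, so it contains no
nonconstant orbit. Thus (G) holds for almost every $(\bE,\bB)$.

\paragraph{Uniform fields.}
If $\bE\times\bB=0$, the field is axisymmetric. Suppose that $\bE\times\bB\ne0$. By
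(\ref{unif}), $U$ is the sphere with the two directions parallel to $\bE$ removed, and $X_K$
is the Larmor rotation about $\bB$. Neither removed point is fixed by this rotation, so (G)
holds. This completes the proof of part (b).

For part (c) we may take $\ep>0$, changing the sign of $F$ if necessary. There are two
branches on $U$,
\[
\M_\pm=J_0\,\bB\cdot n\pm J_1|\bE\times n| ,
\]
and they satisfy
\begin{equation}
\bB\cdot X_{\M_\pm}=\mp\frac{J_1}{L_c}\,
\frac{(\bE\cdot n)\;\bB\cdot(n\times\bE)}{|\bE\times n|}.
\end{equation}
Consider a parallel $\bB\cdot n=\text{const}$ other than a pole. Neither $\bE$ nor
$\bE\times\bB$ is parallel to $\bB$, so each factor of the numerator vanishes at no more than
two points of it. Near any other point of it, $X_{\M_+}$ and $X_{\M_-}$ cross the parallels in
opposite directions. The field $X_K$ moves along the parallels. So routes lead both ways
between all sufficiently close parallels. By connectedness, they lead from any point of
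$\mathcal O=S^2\setminus\{\pm\bB/|\bB|\}$ to any other. Criterion \ref{c3} proves part (c).

In particular, an arbitrarily weak electric field oblique to $\bB$ can reverse the sense in
which a particle revolves about the magnetic axis, and can do so infinitely often. For
parallel fields the conservation of $j$ prevents such a large change of $n$.

We close with the limits of the result. The bound on $\ep$ depends on $F$ and $E$. We have
not estimated the diffusion time or the measure of the chaotic orbits. Fields which are not
axisymmetric and violate (G) form a nowhere dense set. For them part (a) gives crossing of the
separatrices and non-integrability, but we have not proved that the entropy is positive.

\begin{thebibliography}{99}

\bibitem{Moeckel} Moeckel R. (1992) {\it Comm. Math. Phys.} {\bf 150}, 415

\bibitem{Bombelli} Bombelli L. and Calzetta E. (1992) {\it Class. Quantum Grav.} {\bf 9}, 2573

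\bibitem{Letelier} Letelier P.S. and Vieira W.M. (1997) {\it Class. Quantum Grav.} {\bf 14}, 1249

\bibitem{Polcar} Polcar L. and Semer\'ak O. (2019) arXiv:1911.09790

\bibitem{Xue} Xue J. (2020) arXiv:2012.03047

\bibitem{Ramond} Ramond P. (2026) arXiv:2607.27129

\bibitem{Karas} Karas V. and Vokrouhlick\'y D. (1992) {\it Gen. Rel. Grav.} {\bf 24}, 729

\bibitem{Li} Li D. and Wu X. (2018) arXiv:1803.02119

\bibitem{Panis} P\'anis R., Kolo\v s M. and Stuchl\'\i k Z. (2019) arXiv:1905.01186

\bibitem{Cao} Cao W., Wang Y. and Zhang H. (2026) arXiv:2609.28914

\bibitem{SC} Santoprete M. and Cicogna G. (2001) {\it Chaos in Black Holes Surrounded by
Electromagnetic Fields}, arXiv:nlin/0110046

\bibitem{CS} Cicogna G. and Santoprete M. (2002) arXiv:nlin/0202060

\bibitem{Fenichel} Fenichel N. (1971) {\it Indiana Univ. Math. J.} {\bf 21}, 193;
(1977) {\it ibid.} {\bf 26}, 81

\bibitem{Jones} Jones C.K.R.T. (1995) in {\it Dynamical Systems}, Lecture Notes in Math.
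{\bf 1609}, 44

\bibitem{DLS} Delshams A., de la Llave R. and Seara T.M. (2008) {\it Adv. Math.} {\bf 217}, 1096

\bibitem{Cresson} Cresson J. and Wiggins S. (2015) {\it Regul. Chaotic Dyn.} {\bf 20}, 94

\bibitem{Sabbagh} Sabbagh L. (2015) {\it Ergodic Theory Dynam. Systems} {\bf 35}, 2269

\bibitem{Moser} Moser J. (1973) {\it Stable and Random Motions in Dynamical Systems}
(Princeton University Press)

\bibitem{Taimanov} Taimanov I.A. (1988) {\it Math. USSR Izv.} {\bf 30}, 403

\bibitem{BM} Bierstone E. and Milman P.D. (1988) {\it Publ. Math. IH\'ES} {\bf 67}, 5

\bibitem{Shilnikov} Shilnikov L.P. (1968) {\it Soviet Math. Dokl.} {\bf 9}, 624

\bibitem{GLS} Gidea M., de la Llave R. and Seara T.M. (2020) {\it Comm. Pure Appl. Math.}
{\bf 73}, 150

\bibitem{GT} Gelfreich V. and Turaev D. (2017) {\it Comm. Math. Phys.} {\bf 353}, 507

\bibitem{Bicak} Bi\v c\'ak J. and Dvo\v r\'ak L. (1977) {\it Czech. J. Phys. B} {\bf 27}, 127

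\bibitem{Wald} Wald R.M. (1974) {\it Phys. Rev. D} {\bf 10}, 1680

\bibitem{Burns} Burns K. and Weiss H. (1995) {\it Comm. Math. Phys.} {\bf 172}, 95

\end{thebibliography}
\end{document}
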